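\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\def \R {\mathbb R}
\def \eps {\varepsilon}
\def \sph {\operatorname{sph}}
\def \one {\mathbf{1}}
\newenvironment{proof}{\noindent{\bf Proof.  }}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{The Maximum Sphericity of an $n$-Vertex Graph is $3n/4+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sphericity of a graph is the least dimension in which it is an intersection graph of congruent balls.
Its maximum over $n$-vertex graphs has been known only to lie between about $n/2$ and $n$.
We show that the maximum is exactly $n-1-\lfloor (n+1)/4\rfloor$ when $n\ge4$ and $n\not\equiv1\pmod 4$, and is at most one less when $n\equiv 1\pmod 4$.
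We also prove that $K_{m,m}$ has sphericity exactly $\lceil 3m/2\rceil-1$ for every $m\ge2$.
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $G$ in $\R^d$ is an injective map $f:V(G)\to\R^d$ under which two vertices are adjacent exactly when their images are at Euclidean distance at most $1$.
Equivalently, $G$ is the intersection graph of the closed balls of diameter $1$ centered at the points $f(v)$.

\begin{definition}
The \emph{Sphericity} $\sph(G)$ is the least $d$ such that $G$ has an embedding in $\R^d$.
We write $s(n)$ for the maximum of $\sph(G)$ over all graphs on $n$ vertices.
\end{definition}

In 1984, Hiroshi Maehara \cite{Mae84} showed that every graph has an embedding.
A small deformation of a regular simplex is enough, so $s(n)\le n-1$.
On the other hand, the complete bipartite graph $K_{m,m}$ is known to need between about $m$ and $3m/2$ dimensions \cite{Mae86,Mae91} (see also \cite{BL05,DKL19}).
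These bounds leave two basic problems.

\begin{problem}\label{pmax}
Determine $s(n)$. In particular, is there a constant $c<1$ such that every graph on $n$ vertices embeds in dimension $cn$?
\end{problem}

\begin{problem}\label{pbip}
Determine $\sph(K_{m,m})$.
\end{problem}

To our knowledge, the leading constant was open in both problems, as was the existence of $c$.

\subsection{Result}

We solve Problem \ref{pbip} exactly, and Problem \ref{pmax} up to an additive $1$ in a single residue class.

\begin{theorem}\label{upper}
Every graph on $n\ge4$ vertices has sphericity at most $n-1-\lfloor (n+1)/4\rfloor$.
\end{theorem}

Balanced complete bipartite graphs show that this cannot be improved in general.

\begin{theorem}\label{lower}
For every $m\ge2$, $\sph(K_{m,m})=\lceil 3m/2\rceil-1$.
\end{theorem}

Sphericity does not increase on passing to an induced subgraph.
So we may apply Theorem \ref{lower} with $m=\lfloor n/2\rfloor$, and we obtain the values in Figure \ref{table}.

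\begin{figure}[h]
\begin{center}
\begin{tabular}{r|cccc}
$n$ & $4k$ & $4k+1$ & $4k+2$ & $4k+3$\\ \hline
upper bound & $3k-1$ & $3k$ & $3k+1$ & $3k+1$\\
lower bound & $3k-1$ & $3k-1$ & $3k+1$ & $3k+1$\\
exact & \checkmark & ? & \checkmark & \checkmark
\end{tabular}
\end{center}
\caption{Bounds on $s(n)$ for $k\ge1$. In the column marked ``?'' we do not decide between the two values.}
\label{table}
\end{figure}

After an informal account of the method, Section 2 reviews earlier work and the linear algebra we need.
Section 3 proves both theorems, and Section 4 discusses the case left open.

\subsection{Intuition}

The upper bound adapts an idea from Brynmor Chapman's refutation of the Gotsman--Linial Conjecture \cite{Cha18}.
Chapman starts from a very symmetric polynomial that vanishes at many points, so that many signs are tied.
He then breaks the ties with a hierarchy of smaller and smaller perturbations, which point sideways to the symmetric structure.
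Each level fixes new signs and is too small to disturb those already fixed.

For sphericity, the symmetric object is the regular simplex with unit edges, in which every pair of points is tied.
The classical embedding breaks all the ties at once and spends one dimension on each vertex.
We instead keep some corners of the simplex exactly tied with everything else.
Later, at a much smaller scale, we split such a corner into two adjacent vertices.
The split points sideways, along directions already in use, so it saves a dimension.
It is possible whenever the two vertices disagree on few enough others.

If no edge has this property, then the graph is triangle-free and has a large independent set.
We can then save dimensions in a second way, by reflecting corners of the simplex through the opposite facets.
Together the two moves always save about $n/4$ dimensions.

For the lower bound, we encode the distances of an embedded $K_{m,m}$ in a nonnegative matrix.
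One side of the graph turns out to be affinely independent.
After that side is eliminated, the other is described by a matrix of spectral radius less than $2$.
A maximum cut halves this radius, and so at least half of the second side can be added to the independent set.

\section{Preliminaries}

\subsection{Background}

Sphericity measures how many dimensions are needed to tell near pairs from far pairs.
It therefore bounds from below the dimension of Euclidean embeddings that preserve the order of distances, as studied by Yonatan Bilu and Nathan Linial \cite{BL05}.
The case of $K_{m,m}$ also arises in reductions between closest pair problems \cite{DKL19}.
Deciding whether $\sph(G)\le d$ is NP-hard for every fixed $d\ge2$ \cite{KM12}.

We use the following standard facts \cite{HJ}.
Write $N[X]$ for the principal submatrix of $N$ on the index set $X$.

\begin{theorem}[Perron--Frobenius]\label{PF}
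Let $N$ be a symmetric matrix of order at least $2$, with zero diagonal and positive entries elsewhere.
Its largest eigenvalue equals its spectral radius, has an eigenvector with positive entries, and strictly exceeds every eigenvalue of every proper principal submatrix.
\end{theorem}

If $N$ is nonnegative and $Ny\le cy$ entrywise for a positive vector $y$, then $N$ has spectral radius at most $c$.
A symmetric block matrix is positive definite if one diagonal block and its Schur complement are positive definite.

\subsection{Progress}

Maehara \cite{Mae84} proved that $\sph(G)\le n-\omega(G)$ for every non-complete graph, where $\omega(G)$ is the clique number.
Peter Frankl and Maehara \cite{FM88b} used dimension reduction to get much smaller bounds for graphs whose least eigenvalue is not too negative.
Jan Reiterman, Vojt\v{e}ch R\"odl and Edita \v{S}i\v{n}ajov\'a \cite{RRS89} studied the variant in which inner products replace distances.
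For that variant they proved the general upper bound $n-\sqrt n$, and the lower bound $n/15$ for most graphs.

Frankl and Maehara \cite{FM88a} also studied the \emph{contact dimension}, for which adjacent vertices must be at distance exactly $1$.
For $K_{m,m}$, the upper bound $3m/2$ on both parameters is due to these authors and to Maehara's work cited above.
The new part of Theorem \ref{lower} is the lower bound.

That lower bound is related to Rankin's theorem \cite{Ran55} that $\R^d$ holds at most $2d$ unit vectors with nonpositive inner products, and to approximate versions of it such as Igor Balla's \cite{Bal24}.
The tool we use is a weighted form of a graph decomposition argument of L\'aszl\'o Lov\'asz \cite{Lov66}.

\begin{lemma}[after Lov\'asz]\label{cut}
Let $N$ be as in Theorem \ref{PF}, with largest eigenvalue $\lambda$.
Its index set can be partitioned into $X_1$ and $X_2$ so that $N[X_1]$ and $N[X_2]$ have spectral radius at most $\lambda/2$.
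\end{lemma}
\begin{proof}
Let $y$ be a positive eigenvector for $\lambda$, and choose the partition to maximize $\sum_{i\in X_1,\,j\in X_2}N_{ij}y_iy_j$.
Moving $i\in X_1$ to $X_2$ does not increase this sum, so
\[\sum_{j\in X_1}N_{ij}y_j\le\sum_{j\in X_2}N_{ij}y_j .\]
The two sides add up to $\lambda y_i$, so the left side is at most $\lambda y_i/2$.
This bounds the spectral radius of $N[X_1]$, and the same argument applies to $X_2$.
\end{proof}

\section{Determination of the Maximum Sphericity}

We begin with two definitions.

\begin{definition}
A map $f:V(G)\to\R^d$ is a \emph{strict representation} if adjacent vertices are mapped to points at distance less than $1$, and distinct non-adjacent vertices to points at distance greater than $1$.
It is \emph{$t$-anchored} if there are points $o_1,\dots,o_t\in\R^d$, called \emph{anchors}, such that each anchor is at distance exactly $1$ from every other anchor and from every point $f(v)$.
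\end{definition}

Strictness survives small perturbations.
In particular, a strict representation in $\R^d$ with $d\ge1$ can be made injective, which turns it into an embedding.
Conversely, a slight shrinking makes any embedding strict.

\begin{definition}
A vertex $w\notin\{u,v\}$ \emph{distinguishes} the edge $uv$ if it is adjacent to exactly one of $u$ and $v$.
\end{definition}

\subsection{A Simple Construction}

Our first way to save dimensions uses non-edges.

\begin{lemma}\label{reflect}
Let $d\ge2$ and $t,q\ge0$, and let $G$ have $d+1-t+q$ vertices.
Suppose that $a_1,b_1,\dots,a_q,b_q$ are distinct vertices, that $a_i$ is not adjacent to $b_i$ for any $i$, and that $\{a_1,\dots,a_q\}$ is an independent set.
Then $G$ has a $t$-anchored strict representation in $\R^d$.
\end{lemma}
\begin{proof}
Take a regular simplex in $\R^d$ with unit edges and centroid $0$.
Its $d+1$ corners have squared norm $d/(2d+2)$.
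Assign them to the $t$ anchors and to the $d+1-t$ vertices outside $\{a_1,\dots,a_q\}$.
Let $\sigma_i$ be the corner assigned to $b_i$.
Place $a_i$ at the reflection of $\sigma_i$ through the opposite facet, which is $\sigma_i^*=-(1+2/d)\sigma_i$.
This point is at distance $1$ from every corner other than $\sigma_i$.
Moreover, for $i\ne j$,
\begin{equation}\label{far}
|\sigma_i^*-\sigma_j^*|=1+\frac2d>1,\qquad |\sigma_i^*-\sigma_i|=\sqrt{\frac{2d+2}{d}}>1 .
\end{equation}

Every pair not covered by (\ref{far}) is at distance exactly $1$.
Give each such pair a target distance: $1$ if it contains an anchor, $1-\eps$ if it is an edge of $G$, and $1+\eps$ otherwise.
The Gram matrix of the edge vectors at one corner of a simplex is a continuous function of the edge lengths, and positive definiteness is an open condition.
Hence for small $\eps$ the central simplex can be rebuilt with the target lengths, continuously in $\eps$.
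In the same way, $a_i$ can be placed at the target distances from the $d$ corners of the facet opposite $b_i$, on the side away from $b_i$.
Its position is again continuous in $\eps$.

For small $\eps>0$ the pairs in (\ref{far}) remain at distance greater than $1$, and all of them are non-edges.
All other pairs have their target distances.
\end{proof}

\subsection{Extension by an Edge}

Our second way to save dimensions replaces one anchor by two adjacent vertices.

\begin{lemma}\label{split}
Let $1\le t\le d-1$, and let $uv$ be an edge of $G$ that is distinguished by at most $d-t+1$ vertices.
If $G-\{u,v\}$ has a $t$-anchored strict representation in $\R^d$, then $G$ has a $(t-1)$-anchored strict representation in $\R^d$.
\end{lemma}
\begin{proof}
Let $f$ be the given representation and let $c$ be the centroid of its anchors $o_1,\dots,o_t$.
Let $T$ be the space of vectors orthogonal to all the differences $o_i-o_j$.
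Then $\dim T=d-t+1\ge2$.
Since $|o_i-c|^2=(t-1)/(2t)<1$, the points at distance $1$ from all the anchors form a sphere $\Sigma$ of positive radius, centered at $c$, in the affine space $c+T$.
Every $f(w)$ lies on $\Sigma$.

Let $W$ be the set of vertices that distinguish $uv$, so that $|W|\le\dim T$.
A proper subspace of $T$ meets the sphere $\Sigma-c$ in a nowhere dense set.
After moving the points slightly within $\Sigma$, we may therefore assume that the vectors $f(w)-c$ with $w\in W$ are linearly independent.
For $\xi\in T$ put
\[g_w:=2\,\xi\cdot(f(w)-o_t)=2\,\xi\cdot(f(w)-c).\]
Choose $\xi$ so that $g_w=2$ when $w$ is adjacent to $u$ but not $v$, and $g_w=-2$ when $w$ is adjacent to $v$ but not $u$.
Now choose real numbers $h_w$ as follows:
\[
\begin{array}{ll}
h_w=1 & \text{if $w$ is adjacent to $u$ but not $v$,}\\
h_w=-1 & \text{if $w$ is adjacent to $v$ but not $u$,}\\
h_w<\min(0,g_w) & \text{if $w$ is adjacent to both,}\\
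h_w>\max(0,g_w) & \text{if $w$ is adjacent to neither.}
\end{array}
\]
In every case $h_w$ and $h_w-g_w$ are nonzero.
The first is negative exactly when $w$ is adjacent to $v$, and the second is negative exactly when $w$ is adjacent to $u$.

We next move the points while keeping the first $t-1$ anchors.
The point $f(w)$ lies outside the affine hull of the anchors, so the $t$ vectors $f(w)-o_i$ are linearly independent.
By the implicit function theorem there is a smooth curve $x_w(\eps)$, with $x_w(0)=f(w)$, such that
\[|x_w(\eps)-o_i|=1\quad(i<t),\qquad |x_w(\eps)-o_t|^2=1+\eps h_w .\]
Similarly, the vectors $o_t-o_i$ with $i<t$ are linearly independent and have orthogonal complement $T$.
So there is a smooth curve $x_u(\eps)=o_t+\eps\xi+O(\eps^2)$ that stays at distance $1$ from $o_1,\dots,o_{t-1}$.
Put $x_v(\eps):=o_t$. Then
\[
|x_w(\eps)-x_v(\eps)|^2=1+\eps h_w,\qquad
|x_w(\eps)-x_u(\eps)|^2=1+\eps(h_w-g_w)+O(\eps^2).
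\]
For small $\eps>0$, these distances are on the correct side of $1$, and $|x_u(\eps)-x_v(\eps)|<1$.
The strict inequalities among the old vertices still hold.
Hence the new points form a strict representation of $G$ with anchors $o_1,\dots,o_{t-1}$.
\end{proof}

\subsection{The General Case}

When Lemma \ref{split} does not apply, the next lemma supplies the pairs needed for Lemma \ref{reflect}.

\begin{lemma}\label{pairs}
Let $q\ge1$, and let $H$ be a graph on $r\ge4q-1$ vertices in which every edge is distinguished by at least $r-q$ vertices.
Then $H$ has distinct vertices $a_1,b_1,\dots,a_q,b_q$ such that $a_i$ is not adjacent to $b_i$ for any $i$, and $\{a_1,\dots,a_q\}$ is independent.
\end{lemma}
\begin{proof}
If $H$ has an independent set of size $2q$, we pair up its vertices.
Suppose it has none. Then $H$ has an edge, because $r\ge2q$.

A vertex outside a triangle distinguishes at most two of its edges, and a vertex of the triangle distinguishes none.
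A triangle would thus give $3(r-q)\le2(r-3)$, which contradicts $r\ge4q-1$.
So $H$ is triangle-free and every neighborhood is independent.
In particular, every degree is at most $2q-1$.

One end of any edge has degree at least $(r-q)/2\ge(3q-1)/2\ge q$.
Choose $a_1,\dots,a_q$ among the neighbors of such a vertex.
Each $a_i$ has at least $r-1-(2q-1)\ge2q-1$ non-neighbors other than itself.
We choose the $b_i$ from these one at a time.
At each step we must avoid at most $q-1$ other vertices $a_j$ and at most $q-1$ earlier vertices $b_j$, so a choice remains.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}.}
Let $p:=\lfloor (n+1)/4\rfloor$ and $d:=n-1-p$.
Since $n\ge4$, we have $1\le p\le d-1$.
Put $G_0:=G$.
As long as $j<p$ and $G_j$ has an edge distinguished by at most $d-j$ of its vertices, delete the two ends of that edge to obtain $G_{j+1}$.

Let $G_t$ be the last graph obtained, and put $r:=n-2t$ and $q:=p-t$.
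Then $G_t$ has $r$ vertices, $r\ge4q-1$, and $r-q=d+1-t$.
If $q\ge1$, then every edge of $G_t$ is distinguished by at least $d-t+1=r-q$ vertices, so Lemma \ref{pairs} provides $q$ pairs.
If $q=0$, no pairs are needed.
In both cases Lemma \ref{reflect} gives a $t$-anchored strict representation of $G_t$ in $\R^d$.

For $j=t,t-1,\dots,1$, the edge deleted from $G_{j-1}$ is distinguished by at most $d-j+1$ vertices, and $j\le d-1$.
So Lemma \ref{split} turns a $j$-anchored strict representation of $G_j$ into a $(j-1)$-anchored strict representation of $G_{j-1}$.
At the end we have a strict representation of $G$ in $\R^d$. \hfill$\Box$

\subsection{The Lower Bound}

We prove a statement slightly stronger than the one we need.

\begin{theorem}\label{independent}
Let $m\ge2$.
The image of every embedding of $K_{m,m}$ contains $\lceil 3m/2\rceil$ affinely independent points.
\end{theorem}
\begin{proof}
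Shrink the embedding to make it strict, and let $A$ and $B$ be the images of the two sides.
Let $s\in\R^{A\cup B}$ equal $1$ on $A$ and $-1$ on $B$.
Define matrices indexed by $A\cup B$ by
\[M_{xy}:=s_xs_y\left(1-|x-y|^2\right),\qquad N:=I-M .\]
Then $N$ has zero diagonal and positive entries elsewhere.
Its entries between $A$ and $B$ lie in $(0,1)$.
Expanding the squared distances shows that
\begin{equation}\label{psd}
z^TMz=2\,\Big|\sum_x s_xz_x\,x\Big|^2\ge0\qquad\text{whenever } s\cdot z=0 .
\end{equation}
An affine dependence among the points of a set $X$ gives a nonzero $z$, supported on $X$, for which $s\cdot z=0$ and the right side of (\ref{psd}) vanishes.
It is therefore enough to find $X$ with $|X|\ge\lceil 3m/2\rceil$ such that $M[X]$ is positive definite.

\medskip\noindent\emph{Step 1: choosing a side.}
Let $\lambda_0$ be the largest eigenvalue of $N$, with positive eigenvector $p$.
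If $\lambda_0\le1$, then by Theorem \ref{PF} any set $X$ of size $2m-1$ works, and $2m-1\ge\lceil 3m/2\rceil$.
So assume $\lambda_0>1$.
Then $p^TMp<0$, and (\ref{psd}) forces $s\cdot p\ne0$.
Exchanging $A$ and $B$ if necessary, assume $s\cdot p>0$.

Let $z\ge0$ entrywise with $s\cdot z\le0$, and put $\kappa:=-(s\cdot z)/(s\cdot p)\ge0$.
Applying (\ref{psd}) to $z+\kappa p$ gives
$z^TMz\ge(\lambda_0-1)(2\kappa\,z\cdot p+\kappa^2|p|^2)$.
Thus
\begin{equation}\label{cone}
\text{if $z\ge0$ and $s\cdot z\le0$, then $z^TMz\ge0$, strictly so when $s\cdot z<0$.}
\end{equation}

Apply (\ref{cone}) to a positive eigenvector of $N[B]$, extended by zeros.
This shows that $N[B]$ has spectral radius less than $1$.
Hence $M[B]$ is positive definite, and its inverse
\[\Gamma:=I+N[B]+N[B]^2+\cdots\]
has positive entries.
Writing $\one$ for the all-ones vector, we get
\[\beta:=\one^T\Gamma\one>m .\]

\medskip\noindent\emph{Step 2: eliminating $B$.}
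Let $C$ be the block of $N$ with rows in $B$ and columns in $A$, and let $C_a$ be its column indexed by $a$.
Define
\[M':=M[A]-C^T\Gamma C,\qquad v:=\one-C^T\Gamma\one\in\R^A .\]
The matrix $M'$ is the Schur complement of $M[B]$ in $M$, and its off-diagonal entries are negative.
For $z\in\R^A$ let $\hat z:=(z,\Gamma Cz)\in\R^{A\cup B}$.
The vector $M\hat z$ vanishes on $B$, and
\[\hat z^TM\hat z=z^TM'z,\qquad s\cdot\hat z=v\cdot z .\]
Adding $\kappa\,(0,\Gamma\one)$ to $\hat z$ increases the first quantity by $\kappa^2\beta$ and decreases the second by $\kappa\beta$.
Taking $\kappa=(v\cdot z)/\beta$ and using (\ref{psd}), we find that $z^TM'z\ge-(v\cdot z)^2/\beta$.

If $z\ge0$, then $\hat z\ge0$.
So when also $v\cdot z\le0$, (\ref{cone}) gives $z^TM'z\ge0$.
With $v_a^+:=\max(v_a,0)$, the two estimates combine to give
\begin{equation}\label{schur}
z^TM'z\ge-\frac{(v^+\cdot z)^2}{\beta}\qquad\text{for all } z\ge0 .
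\end{equation}

Let $D_a:=M'_{aa}$.
The entries of $C_a$ lie in $(0,1)$, so
\[D_a-v_a=C_a^T\Gamma(\one-C_a)>0\qquad\text{and}\qquad v_a<1 .\]
If $v_a\ge0$, this shows that $D_a>0$.
If $v_a<0$, then $D_a>0$ by the strict case of (\ref{cone}), applied to $\hat z$ with $z$ the unit vector at $a$.
In both cases
\begin{equation}\label{diag}
D_a>0\qquad\text{and}\qquad (v_a^+)^2/D_a\le1 .
\end{equation}

\medskip\noindent\emph{Step 3: keeping half of $A$.}
Let $D$ be the diagonal matrix with entries $D_a$, and put $N':=I-D^{-1/2}M'D^{-1/2}$.
This matrix has zero diagonal and positive entries elsewhere.
Let $\lambda$ be its largest eigenvalue, with positive unit eigenvector $y$.
Apply (\ref{schur}) to $z=D^{-1/2}y$, and then use the Cauchy--Schwarz inequality and (\ref{diag}):
\[
\lambda=1-z^TM'z\le1+\frac1\beta\sum_{a\in A}\frac{(v_a^+)^2}{D_a}\le1+\frac m\beta<2 .
\]
By Lemma \ref{cut}, there is $A_1\subseteq A$ with $|A_1|\ge\lceil m/2\rceil$ such that $N'[A_1]$ has spectral radius less than $1$.
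Hence $M'[A_1]$ is positive definite.
It is the Schur complement of $M[B]$ in $M[A_1\cup B]$, so $M[A_1\cup B]$ is positive definite too.
The set $X:=A_1\cup B$ has at least $\lceil 3m/2\rceil$ points, as required.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
Theorem \ref{independent} gives $\sph(K_{m,m})\ge\lceil 3m/2\rceil-1$.
For the matching bound we recall the classical construction.
Let $\rho^2:=\frac12+\frac1{4m}$.
Take for $A$ any $m$ of the points $\pm\rho e_i$ in $\R^{\lceil m/2\rceil}$.
Take for $B$ a regular simplex of circumradius $\sqrt{1-\rho^2}$, centered at the origin of an orthogonal copy of $\R^{m-1}$.
Squared distances within $A$ are at least $2\rho^2>1$.
Squared distances within $B$ equal $\frac{2m-1}{2m-2}>1$.
Every distance between $A$ and $B$ is exactly $1$.
The total dimension is $\lceil 3m/2\rceil-1$. \hfill$\Box$

\medskip
In this construction adjacent vertices are at distance exactly $1$, and every representation of that kind is an embedding.
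So we have also determined a second parameter.

\begin{corollary}
For every $m\ge2$, the contact dimension of $K_{m,m}$ is $\lceil 3m/2\rceil-1$.
\end{corollary}

\section{Conclusion}

We have shown that $s(n)=3n/4+O(1)$, and that a balanced complete bipartite graph (with an isolated vertex added when $n$ is odd) attains $s(n)$ for all $n\ge4$ with $n\not\equiv1\pmod4$.
For $n=4k+1$ we know only that $s(n)\in\{3k-1,3k\}$.

The natural candidate in that case is $K_{2k,2k+1}$.
If Step 1 of the last proof makes $A$ the smaller side, the argument gives the lower bound $3k$.
If $A$ is the larger side, Step 3 gives only $\lambda<2+\frac1{2k}$, whereas the argument needs $\lambda<2$.
We expect that this loss can be avoided.

\begin{conjecture}
For every $k\ge1$, $\sph(K_{2k,2k+1})=3k$.
\end{conjecture}

This would make Theorem \ref{upper} exact for every $n\ge4$.

\end{document}
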